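\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dH}{d_{\mathrm H}^{+}}
\newcommand{\dS}{d_{\mathrm H}^{1}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\skM}{\textsc{Shift-$k$-Mismatch}}
\newcommand{\skD}{\textsc{Shift-$k$-Decision}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Normalised $k$-Mismatch Matching for Every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pattern matching under the Hamming distance when a different constant may be added to the pattern at each alignment. Given a text of length $n$, a pattern of length $m$ and a bound $k$, the task is to report every distance that is at most $k$. Butman et al.\ solved this problem in $O(nk\log k)$ time, and gave a faster randomised solution to its decision version for $k<\sqrt{m/6}$.

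We compute the distances in $\Ot(n+nk/\sqrt{m-k})$ time for every $k<m$. The algorithm is deterministic for $k\le m/\log^2m$. For larger $k$ it is randomised, or deterministic at the cost of a factor $n^{o(1)}$. Conditional on the combinatorial clique hypothesis, the bound is optimal for combinatorial algorithms over the whole range of $k$. We also show that for $k\le m-m^{1-o(1)}$ the problem is equivalent to ordinary $k$-mismatch up to subpolynomial factors. Finally, the known lower bounds for unbounded distances assumed the 3SUM hypothesis, which has been refuted. We recover them from the Orthogonal Vectors hypothesis.
\end{abstract}

\section{Introduction}

We consider the problem of locating approximate copies of a numerical pattern in a text when each copy may have been moved up or down by an unknown amount. A melody, for example, should be recognised in any key and despite some wrong notes. The amount to be added is chosen afresh at every alignment, so the usual tools for Hamming distance do not apply directly.

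Butman et al.~\cite{B13} studied this problem as part of a general treatment of matching under polynomial transformations. Their fastest algorithm tolerates about $\sqrt m$ mismatches and does not report distances. Their hardness result concerns $m-2$ mismatches. They asked for the complexity between these extremes, and whether distances can be reported as quickly as decisions. We address both questions.

\subsection{Problems and our results}

The input is an integer pattern $P$ of length $m$ and an integer text $T$ of length $n\ge m$. An output is required at each \emph{alignment} $i\in\{0,\dots,n-m\}$. We keep the problem names of~\cite{B13}.

\begin{problem}[\textsc{Shift-Ham} and \textsc{ShiftScale-Ham}]
Compute, respectively,
\[
\dH(i)=\min_\alpha\big|\{j:\alpha+P[j]\ne T[i+j]\}\big|,\qquad
\dS(i)=\min_{\alpha,\beta}\big|\{j:\alpha+\beta P[j]\ne T[i+j]\}\big|,
\]
where $\alpha$ and $\beta$ range over the rationals.
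\end{problem}

\begin{problem}[\skM]
Given $0\le k<m$, compute $\min(\dH(i),k+1)$. The version \skD{} asks only whether $\dH(i)\le k$.
\end{problem}

Our main result (Theorem~\ref{thm:main}) is that \skM{} can be solved for every $k$ in time
\begin{equation}\label{eq:main}
\Ot\Big(n+\frac{nk}{\sqrt{m-k}}\Big).
\end{equation}
This is near-linear for $k\le\sqrt m$, and $\Ot(n\sqrt m)$ whenever a constant fraction of the pattern must match. If only $t=m-k$ matches are required, it is $\Ot(nm/\sqrt t)$. For comparison, the bounds in~\cite{B13} are $O(nk\log k)$ for \skM{} and, with randomisation and $k<\sqrt{m/6}$, $O(n\sqrt{k\log k}\log n)$ for \skD.

We show that no combinatorial algorithm improves polynomially on~\eqref{eq:main}, conditional on the combinatorial clique hypothesis (Theorem~\ref{thm:lower} and Lemma~\ref{lem:converse}). Conditional on the Orthogonal Vectors (OV) hypothesis, no algorithm of any kind improves polynomially on $nm/t$. Hence, under OV and for $n=4m$, the problem has a truly subquadratic solution exactly when $m-k\ge m^{\Omega(1)}$.

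The $O(nm^{1-\epsilon})$ barriers in~\cite{B13} for \textsc{Shift-Ham} and \textsc{ShiftScale-Ham} rest on the 3SUM hypothesis, which Alman and Vassilevska Williams have refuted~\cite{AV26}. Our construction restores both barriers under OV (Theorem~\ref{thm:unbounded}).

Our last result is that shifts cost almost nothing when $m-k\ge m^{1-o(1)}$. In this range \skM{} and ordinary $k$-mismatch reduce to each other with subpolynomial overhead (Theorem~\ref{thm:equiv} and Lemma~\ref{lem:converse}). Recent algorithms based on fast matrix multiplication therefore carry over (Corollary~\ref{cor:fmm}). When $m-k$ is polynomially smaller than $m$, we do not determine the complexity for unrestricted algorithms.

\subsection{Related work}

\textsc{Shift-Ham}, also called transposition invariant matching, has an $O(nm\log m)$ time solution~\cite{MNU05}. Gawrychowski and Uzna\'nski~\cite{GU18} solved ordinary $k$-mismatch deterministically in $\Ot(n+nk/\sqrt m)$ time and gave a matching combinatorial lower bound. Inserting their algorithm into the reduction of~\cite{B13} gives $\Ot(n)$ time for \skD, but still with randomisation and only for $k<\sqrt{m/6}$. Fischer, Jin, Polak and Uzna\'nski~\cite{FJPU26} recently improved the bound for ordinary $k$-mismatch polynomially.

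For larger $k$, the best bounds we know for shifts come from viewing the strings as point sets. The constellation algorithm of Fischer, Jin and Xu~\cite{FJX25} then finds the occurrences in $\Ot(nk^{2/3})$ time for $k\le0.3m$. Beyond that range one can use algorithms that count the representations of all $t$-popular sums of two $m$-element sets. Chan, Vassilevska Williams and Xu~\cite{CVX23} gave a subquadratic one for $t$ close to $m$, and the deterministic bound in~\cite{FJX25} is $(m/t)^2m^{2-3/128+o(1)}$. Theorem~\ref{thm:popular} takes $\Ot(m^2/\sqrt t)$ time for every $t$.

Several of our ingredients are known. Counting modulo a prime and subtracting the false positives is used in~\cite{CDXZ22,KPS25}. Sampling witnesses and rearranging by Fredman's trick is used in~\cite{CVX23}. The low-rank 3SUM algorithm of~\cite{FJX26} covers popular sums by a product of two samples and lists true solutions by meeting in the middle. Our observation is that meeting in the middle can list the \emph{false} solutions alone, however many true ones there are. Section~\ref{sec:small} adapts Uzna\'nski's marking argument for ordinary Hamming distance~\cite{U26} to shifts. Covering by translates, as in Section~\ref{sec:relabel}, was used for 3SUM in~\cite{JX23}. Section~\ref{sec:medium} follows the proof of the asymmetric Balog--Szemer\'edi--Gowers theorem~\cite{TV06}, which was made algorithmic in~\cite{FJX26}. Our lower bound uses the block layout of Indyk's reduction (see~\cite{GU18}). For OV-hardness of another distance under translation, see~\cite{BN21}.

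\subsection{Basic notation}

We write $[n]=\{0,\dots,n-1\}$ and $t=m-k$. Position $j$ \emph{matches} at $(i,\alpha)$ if $P[j]+\alpha=T[i+j]$. We work on a word RAM with polynomially bounded input values. The number $N=n^{O(1)}$ is at least $n$ and bounds the absolute values of the integers to which our lemmas are applied. The notation $\Ot$ hides factors polylogarithmic in $N$. High probability means $1-N^{-c}$ for any chosen constant $c$. We assume that $m$ exceeds a suitable constant, since otherwise direct comparison suffices.

Cross-correlations of length $M$, ordinary or cyclic, take $\Ot(M)$ time by the FFT. For our upper bounds we cut the text into $O(n/m)$ overlapping windows of length at most $2m$ and treat each separately.

\subsection{Organisation}

Section~\ref{sec:lower} gives the lower bounds and Section~\ref{sec:large} the $\Ot(nm/\sqrt t)$ time algorithm. Section~\ref{sec:reduce} gives the reductions to ordinary $k$-mismatch and completes the proof of~\eqref{eq:main}. Section~\ref{sec:discussion} lists what remains open.

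\section{Lower bounds for Hamming distance}\label{sec:lower}

We use two hypotheses, both for randomised algorithms and both open as far as we know. We do not appeal to SETH, as refutations of ETH have been announced (see~\cite{FJPU26}).

\begin{definition}
The \emph{OV hypothesis} states that for no $\epsilon>0$ can one decide in $\nu^{2-\epsilon}d^{O(1)}$ time whether two families of $\nu$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one from each. The \emph{combinatorial clique hypothesis} states that for no $q\ge3$ and $\epsilon>0$ does a combinatorial algorithm detect a $q$-clique in a $\nu$-vertex graph in $O(\nu^{q-\epsilon})$ time.
\end{definition}

As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and allows the FFT. The reductions themselves apply to any algorithm.

\subsection{Encoding inner products}

\begin{lemma}\label{lem:encode}
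Let $4\le t\le m/2$ and $n\ge4m$, and put
\[
s=\lfloor\sqrt t/2\rfloor,\qquad \nu_1=s\lfloor m/(2t)\rfloor,\qquad \nu_2=s\lfloor(n-2m)/(3t)\rfloor .
\]
Given at most $\nu_1$ vectors $u$ and at most $\nu_2$ vectors $v$ in $\{0,1\}^s$, and an integer $1\le\theta\le s$, we can construct $P$ and $T$ in $O(n)$ time so that the following are equivalent:
(i)~$\langle u,v\rangle\ge\theta$ for some $u,v$;
(ii)~$\dH(i)\le m-t$ for some $i$;
(iii)~$\dS(i)\le m-t$ for some $i$.
\end{lemma}

\begin{proof}
Pad the families with zero vectors and divide them into groups of $s$. We first give each position a \emph{block} and a \emph{symbol}.

A group $u_0,\dots,u_{s-1}$ becomes a pattern block of length $3s^2+t-\theta\le2t$. For $x,\ell\in[s]$, position $xs+\ell$ has symbol $\ell$ if $u_x[\ell]=1$. The other positions among the first $3s^2$ have symbol $s$. The last $t-\theta$ positions have the \emph{anchor} symbol $s+1$. Note that no symbol occurs $t$ times in such a block.

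A group $v_0,\dots,v_{s-1}$ becomes a text block of length $3t$. Position $y(s+1)+\ell$ has symbol $\ell$ if $v_y[\ell]=1$. The other positions among the first $2s^2$ have symbol $s+2$, and the rest are anchors.

Concatenate the blocks. Fill the strings to lengths $m$ and $n$ with blocks of length one, having symbol $s$ in the pattern and $s+2$ in the text. Put at least $m$ of these at each end of the text.

Let $Q=4n^3$. If pattern position $j$ lies in block number $g$ and has symbol $\sigma$, and text position $z$ lies in block number $h$ and has symbol $\sigma'$, set
\[
P_0[j]=\sigma+\sigma^2Q+gQ^2+g^2Q^3,\qquad T_0[z]=\sigma'+\sigma'^2Q+hQ^4 .
\]
Finally, let $P[j]=P_0[j]+Q^{10}j$ and $T[z]=T_0[z]+Q^{10}z$. Fix an alignment $i$ and write $\Delta[j]=T_0[i+j]-P_0[j]$. This differs from $T[i+j]-P[j]$ by a constant. We will use the fact that an integer combination of powers of $Q$, with coefficients smaller than $Q$ in absolute value, vanishes only if all its coefficients do.

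\emph{(i) and (ii) are equivalent.} The value $\Delta[j]$ determines $g$, $h$, $\sigma'-\sigma$ and $\sigma'^2-\sigma^2$. If $\sigma'\ne\sigma$, it also determines $\sigma$, and so it occurs fewer than $t$ times. Thus $t$ matches can only consist of equal symbols in one pair of blocks. At most $t-\theta$ of these are anchors. Any other match pairs coordinate $\ell$ of some $u_x$ with coordinate $\ell$ of some $v_y$. This forces the offset between the blocks to be $\delta=y(s+1)-xs$, which determines $y$ and $x$. Hence $t$ matches imply $\langle u_x,v_y\rangle\ge\theta$.

Conversely, the filling makes each such offset a legal alignment. Since $|\delta|<s^2$, all $t-\theta$ anchors of the pattern block then face anchors. This gives $t-\theta+\langle u_x,v_y\rangle$ matches.

\emph{(ii) and (iii) are equivalent.} It suffices to show that no transformation with $\beta\ne1$ matches a set $J$ of $t$ positions. On such a set, $\Delta$ is a non-constant affine function of $P$. It is injective there because $P$ is strictly increasing. For any three positions $j_1,j_2,j_3\in J$, with columns indexed by these positions,
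\[
0=\det(1,P,\Delta)=\det(1,P_0,\Delta)+Q^{10}\det(1,j,\Delta).
\]
The first term on the right has absolute value below $6Q^9<Q^{10}$, so both determinants vanish. It follows that $P_0$ is an affine function of $j$ on the triple. That is, $\sum_e c_eP_0[j_e]=0$ for $(c_1,c_2,c_3)=(j_2-j_3,\,j_3-j_1,\,j_1-j_2)$. Comparing coefficients of powers of $Q$ gives $\sum c_e=\sum c_eg_e=\sum c_eg_e^2=0$, and likewise for the symbols $\sigma_e$. No $c_e$ is zero, so by the Vandermonde determinant the $g_e$ are all equal, as are the $\sigma_e$. Thus $J$ lies in one block and has one symbol, contradicting $|J|=t$.
\end{proof}

\subsection{Hardness of the unbounded and bounded problems}

To express orthogonality, replace $u$ by $(\mathbf1-u,u)$ and $v$ by $(\mathbf1,\mathbf1-v)$. The new inner product is $d-\langle u,v\rangle$, so Lemma~\ref{lem:encode} applies with $\theta=d$ whenever $s\ge2d$.

\begin{theorem}\label{thm:unbounded}
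Under the OV hypothesis, neither \textsc{Shift-Ham} nor \textsc{ShiftScale-Ham} can be solved in $O(nm^{1-\epsilon})$ time for any $\epsilon>0$.
\end{theorem}

\begin{proof}
Take $t=16d^2$, $m=2t\lceil\nu/(2d)\rceil$ and $n=5m$. Then $s=2d$ and $\nu_1,\nu_2\ge\nu$, while $nm^{1-\epsilon}\le\nu^{2-\epsilon}d^{O(1)}$.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $\gamma\ge1$, $0<\tau<1$ and $\epsilon>0$, and consider \skD{} with $n=4\lceil m^\gamma\rceil$ and $t=\lceil m^\tau\rceil$.
\begin{enumerate}
\item[(a)] Under the OV hypothesis, no algorithm takes $O((nm/t)^{1-\epsilon})$ time.
\item[(b)] Under the combinatorial clique hypothesis, no combinatorial algorithm takes $O((nm/\sqrt t)^{1-\epsilon})$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\nu_1=\Theta(m/\sqrt t)$ and $\nu_2=\Theta(n/\sqrt t)$.

(a) Choose $m$ so that $\nu\le\nu_2=O(\nu)$. If $2d>s$, then $d=\nu^{\Omega(1)}$ and exhaustive search takes $\nu d^{O(1)}$ time. Otherwise, split the first family into $O(\nu/\nu_1)$ parts of size at most $\nu_1$ and apply Lemma~\ref{lem:encode} to each. The total time is
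\[
O\big((\nu/\nu_1)(n+(\nu_1\nu)^{1-\epsilon})\big)=O(\nu^2t/m+\nu^{2-\epsilon})=\nu^{2-\Omega(1)}.
\]

(b) Let $m=\nu^\mu$ for a large integer constant $\mu$, and put
\[
a_1=\lfloor\mu(1-\tau/2)\rfloor-1,\quad a_2=\lfloor\mu(\gamma-\tau/2)\rfloor-1,\quad b=\lfloor\mu\tau/2\rfloor-2,\quad q=a_1+a_2+b.
\]
Create a vector $u_X$ for each $a_1$-clique $X$ and a vector $v_Y$ for each $a_2$-clique $Y$. Each vertex $w$ has $\nu^b$ coordinates, in which $u_X$ records whether $w\in X$ and $v_Y$ records whether $w$ is adjacent to all of $Y$. Each $b$-clique has one coordinate, in which a vector records whether its own clique is completely joined to that $b$-clique.

Then $\langle u_X,v_Y\rangle>a_1\nu^b$ if and only if $X$ is completely joined to $Y$ and some $b$-clique is completely joined to both. Such a pair exists exactly when the graph has a $q$-clique. For large $\nu$ we have $\nu^{a_1}\le\nu_1$, $\nu^{a_2}\le\nu_2$ and $2\nu^{b+1}\le s$, so Lemma~\ref{lem:encode} applies. Since $nm/\sqrt t=O(\nu^{q+7})$, we detect a $q$-clique in $O(n+\nu^{(q+7)(1-\epsilon)})$ time. This is $O(\nu^{q-1})$ for large $\mu$.
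\end{proof}

The range $k\le m/2$ is covered by the ordinary problem.

\begin{lemma}\label{lem:converse}
Ordinary $k$-mismatch with lengths $n$ and $m$ reduces in linear time to \skM{} with lengths $2n$ and $2m$.
\end{lemma}

\begin{proof}
Insert a zero after every character of both strings. At an even alignment the shift $0$ matches all $m$ inserted zeros. Any other shift matches none of them, and so has at most $m$ matches. Hence the shift $0$ is optimal and $\dH(2i)$ is the ordinary distance at $i$.
\end{proof}

For polynomially related $n,m,k$ with $\sqrt m\le k\le m$, a combinatorial $O((nk/\sqrt m)^{1-\epsilon})$ time algorithm for ordinary $k$-mismatch would multiply Boolean matrices combinatorially in truly subcubic time~\cite{GU18}. It would therefore violate the clique hypothesis for $q=3$. Together with Theorem~\ref{thm:lower}(b) and the trivial bound $\Omega(n)$, this matches~\eqref{eq:main} throughout.

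\section{Normalised $k$-mismatch for large $k$}\label{sec:large}

For sets $A,B\subseteq[-N,N]$ of integers, let $r(c)$ be the number of \emph{representations} $c=b-a$ with $a\in A$ and $b\in B$. Distinct representations of $c$ have distinct $a$ and distinct $b$. We will compute $r(c)$ exactly wherever $r(c)\ge t$.

\subsection{Counting at the differences of two samples}

\begin{lemma}\label{lem:grid}
Let $A'\subseteq A$ and $B'\subseteq B$ be non-empty, and let $L=|A||A'|+|B||B'|$. We can compute $r(c)$ for all $c\in B'-A'$ in $\Ot(L)$ time with high probability, or in $LN^{o(1)}$ time deterministically. The values are always correct.
\end{lemma}

\begin{proof}
For a modulus $p$, call $(a,a',b,b')\in A\times A'\times B\times B'$ \emph{spurious} if
\[
a-a'\equiv b-b'\pmod p\qquad\text{but}\qquad a-a'\ne b-b'.
\]
Let $F(p)$ be the number of spurious quadruples. One cyclic cross-correlation gives, for all residues at once, the number $r_p(c)$ of pairs with $b-a\equiv c\pmod p$. By rearranging, $r(b'-a')$ equals $r_p(b'-a')$ minus the number of spurious quadruples with these values of $a'$ and $b'$.

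List all pairs $(a,a')$ and all pairs $(b,b')$. Sort each list by the residue of the difference, and then by the difference itself. The spurious quadruples arise precisely from two groups, one in each list, with the same residue and different values. We can therefore compute $F(p)$ from the group sizes in $\Ot(L)$ time. We can also list the quadruples in $\Ot(L+F(p))$ time, since each group has at most one partner of equal value, which we skip. As $|A'||B'|\le L$, the whole computation takes $\Ot(L+p+F(p))$ time.

It remains to choose $p$. There are at most $L^2$ quadruples, and a non-zero value of $(a-a')-(b-b')$ has at most $\log(4N)$ prime divisors. For a random prime $p\in[L,2L]$, the expectation of $F(p)$ is thus $O(L\log^2N)$. We take the best of $O(\log N)$ trials.

For a deterministic choice we build $p$ from small primes, as in~\cite{CL15}. Let $Q=2^{\lceil\sqrt{\log N}\rceil}$ and start with $p=1$. While $p<L$, multiply $p$ by the prime $q\in[Q,2Q]$ that minimises $F(pq)$. By averaging, each step multiplies $F$ by $O(\log^2N)/Q$, and it takes $\Ot(QL)$ time. We stop after $g=O(\sqrt{\log N})$ steps, with $p<2QL$ and $Q^g\ge L/2^g$. Then $F(p)\le L\cdot O(\log^2N)^g=LN^{o(1)}$.
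\end{proof}

\subsection{A deterministic sample}

Random samples will suffice for Lemma~\ref{lem:grid}. To choose them deterministically we use two known tools.

First, for any $\Delta>0$, a sparse vector that differs from $r$ by at most $\Delta$ in every entry can be computed deterministically in $(|A||B|/\Delta+|A|+|B|)N^{o(1)}$ time~\cite[Theorem~1.9]{FJX25}.

Second, for any $M$ and $\epsilon$ there is an explicit family of $O((\epsilon^{-1}\log M)^2)$ vectors $\chi\in\{\pm1\}^M$ that is \emph{$\epsilon$-biased}~\cite{AGHP92}. This means that every non-empty product of distinct coordinates has mean at most $\epsilon$ in absolute value.

\begin{lemma}\label{lem:sample}
Let $|A|,|B|\le m$ and $t\le m\le N$, and let $C$ be a non-empty set on which $r\ge t/2$. In deterministic time $(m^2/t)N^{o(1)}$ we can find $A'\subseteq A$ and $B'\subseteq B$ of size $\Ot(m/\sqrt t)$ such that $B'-A'$ contains at least half of $C$.
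\end{lemma}

\begin{proof}
Let $\ell=\lceil\log N\rceil$ and $\eta=1/\ell$, and define
\[
m_g=m\Big(\frac{1+\eta}2\Big)^g,\qquad t_g=\frac t2\Big(\frac{1-3\eta}4\Big)^g .
\]
We maintain sets $A_g\subseteq A$ and $B_g\subseteq B$ of size at most $m_g$, and a set $C_g\subseteq C$ of size at least $(1-\eta/2)^g|C|$. Every element of $C_g$ will have at least $t_g$ representations in $B_g-A_g$. We start from $A,B,C$ and stop once $t_g<\ell^5$, which takes at most $\ell$ steps. Throughout, $m_g^2/t_g=O(m^2/t)$. The final sets therefore satisfy the lemma.

For one step, take an $\ell^{-5}$-biased family indexed by the disjoint union of $A_g$ and $B_g$. A vector $\chi$ retains the elements of sign $+1$. Fix $R=\lceil t_g\rceil\ge\ell^5$ representations of some $c\in C_g$. The number retained is $(R+Z)/4$, where $Z=\sum(\chi_a+\chi_b+\chi_a\chi_b)$ is a sum of $3R$ distinct products. Hence
\[
\mathbb E Z^2\le3R+9R^2\ell^{-5}\le12R^2\ell^{-5}.
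\]
So $c$ keeps fewer than $(1-\eta)t_g/4$ representations with probability at most $12/\ell^3$. By Markov's inequality, this happens to more than a fraction $\eta/2$ of $C_g$ with probability at most $24/\ell^2$. Similarly, as $m_g\ge t_g\ge\ell^5$, each retained set has size above $m_{g+1}$ with probability at most $2/\ell^3$. Some $\chi$ avoids all three events.

For every $\chi$ that meets the size bounds, estimate the new counts with error $\eta t_g/4$. Keep those $c\in C_g$ whose estimate is at least $(1-2\eta)t_g/4$. All of them have at least $t_{g+1}$ representations, and they include every $c$ with at least $(1-\eta)t_g/4$. The vector that keeps the most elements therefore preserves the invariant. We make polylogarithmically many estimates, each in $(m^2/t)N^{o(1)}$ time.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:popular}
Let $|A|,|B|\le m$ and $1\le t\le m\le N$. All $c$ with $r(c)\ge t$ can be found, with their exact values $r(c)$, in $\Ot(m^2/\sqrt t)$ time with high probability, or in $(m^2/\sqrt t)N^{o(1)}$ time deterministically.
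\end{theorem}

\begin{proof}
Place each element of $A$ in $A'$, and each element of $B$ in $B'$, independently with probability $\rho=\min(1,\sqrt{c_0\ln N/t})$, for a large constant $c_0$. A number with $t$ representations is missing from $B'-A'$ with probability at most $(1-\rho^2)^t\le N^{-c_0}$. With high probability, none is missing and both samples have size $\Ot(m/\sqrt t)$. Now apply Lemma~\ref{lem:grid}.

For the deterministic bound, estimate $r$ with error $t/4$, and let $C$ consist of the numbers whose estimate is at least $3t/4$. Apply Lemmas~\ref{lem:sample} and~\ref{lem:grid}, remove $B'-A'$ from $C$, and repeat. After $O(\log m)$ rounds $C$ is empty.
\end{proof}

Algorithm~\ref{alg:large} applies this to strings.

\begin{algorithm}[ht]
\caption{Solution to \skM{} for large $k$, in one window.}\label{alg:large}
\begin{enumerate}
\item Form the sets $A=\{j+3mP[j]\}$ and $B=\{x+3mT[x]\}$, over all positions $j$ and $x$.
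\item Use Theorem~\ref{thm:popular} to find every $c$ with $r(c)\ge m-k$.
\item Write each such $c$ as $i+3m\alpha$ with $-m<i<2m$.
\item At each alignment $i$, output the least value of $m-r(c)$ found for it, or $k+1$ if there is none.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:large}
\skM{} can be solved in $\Ot(nm/\sqrt{m-k})$ time with high probability, or in $n^{1+o(1)}m/\sqrt{m-k}$ time deterministically.
\end{theorem}

\begin{proof}
In a window we have $-m<x-j<2m$. So, for an alignment $i$, the value $r(i+3m\alpha)$ is exactly the number of matches at $(i,\alpha)$. This proves that Algorithm~\ref{alg:large} is correct. The time follows by summing over the $O(n/m)$ windows.
\end{proof}

\section{Reduction to ordinary $k$-mismatch}\label{sec:reduce}

In this section $k\ge2$, and a \emph{call} is one instance of ordinary $k$-mismatch with pattern length $m$ and text length $2m$. Smaller values of $k$ are handled by solving the problem for $k=2$.

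\subsection{Removing the shifts}\label{sec:relabel}

Fix a window and a non-empty set $I$ of alignments, each with a given shift $\alpha_i$. The shifts can be absorbed into the characters if they behave additively in the following sense.

\begin{definition}
A \emph{$\lambda$-frame} for $I$ is a non-empty set $S\subseteq(-2m,2m)$ of integers with a function $\varphi\colon S\to\Z$, such that $|S+I|\le\lambda|S|$ and $\varphi(s)+\alpha_i$ depends only on $s+i$. We denote this value by $\psi(s+i)$.
\end{definition}

For each element of $S+I$, cross-correlations give the number of its representations, the sum of the corresponding values $\varphi(s)+\alpha_i$, and the sum of their squares. The values coincide exactly when their variance is zero. So in $\Ot(m)$ time we can test a proposed frame and compute $\psi$.

\begin{lemma}\label{lem:relabel}
Suppose we have a $\lambda$-frame for $I$, a set $X$ of pattern positions and a set $Y$ of text positions, with $|X|,|Y|\le\kappa k$ and $\kappa\ge1$. For all $i\in I$ we can count the $j\in X$ with $i+j\in Y$ that match at $(i,\alpha_i)$. This takes $\Ot(\lambda\kappa^2)$ calls and $\Ot(\lambda\kappa^2m)$ further deterministic time.
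\end{lemma}

\begin{proof}
Let $M=4m$. We first find $Z\subseteq\Z_M$ with $Z+S=\Z_M$. Start with $Z=\{0\}$ and let $W$ be the set of uncovered residues. Replacing $Z$ by $Z\cup(Z+z)$ replaces $W$ by $W\cap(W+z)$, whose average size over $z$ is $|W|^2/M$. One cross-correlation finds the best $z$. After $g$ steps, $|W|/M\le\exp(-2^g|S|/M)$. We therefore finish with $|Z|\le2(M/|S|)\ln M$.

The \emph{load} of a residue $x$ is the number of $s'\in S+I$ with $x-s'\in Z$ modulo $M$. The average load is at most $2\lambda\ln M$, so at least half of the residues have load at most $4\lambda\ln M$. Call these \emph{light}. Some rotation of $Z$ makes at least half of $Y$ light, and a cross-correlation finds it. We process the light positions as below and repeat with the remaining ones, for $O(\log m)$ rounds in all.

Call an integer a \emph{centre} if its residue lies in the rotated set $Z$. For each $j\in X$ choose one centre $z$ with $j-z\in S$, and give $j$ the label
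\[
\big(z,\;P[j]-\varphi(j-z)\big).
\]
Give each light $x\in Y$ the label $\big(z,\;T[x]-\psi(x-z)\big)$ for every centre $z$ with $x-z\in S+I$. All labels are found in $\Ot(\lambda m)$ time by listing $Z\times S$ and $Z\times(S+I)$.

Suppose that $j$ has centre $z$, that $i\in I$, and that $x=i+j$ is a light position of $Y$. Then $x$ has exactly one label with first component $z$, and its second component is $T[x]-\varphi(j-z)-\alpha_i$. Thus $j$ and $x$ share a label if and only if $j$ matches at $(i,\alpha_i)$.

Distribute the text labels among $O(\lambda\log m)$ layers, with at most one label per position in each layer. Split $X$ and each layer into $O(\kappa)$ pieces of at most $\lfloor k/2\rfloor$ positions. For each pair of pieces, write the labels into two strings and put a common blank symbol everywhere else. All Hamming distances are then at most $k$, so one call returns them all. A binary cross-correlation counts the aligned pairs of blanks, and the remaining agreements are the shared labels.
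\end{proof}

\subsection{A deterministic solution for small $k$}\label{sec:small}

For small $k$ we will reduce the count to $\Ot(k)$ exceptional positions. We need to take many majority votes at once, which we do with small primes in the spirit of~\cite{K93}.

\begin{lemma}\label{lem:vote}
Let $S$ be a non-empty set of non-negative offsets, with values $\varphi(s)$. At each position $x$ for which $x+S$ lies in the window, consider the \emph{votes} $T[x+s]-\varphi(s)$ for $s\in S$. In deterministic $\Ot(m)$ time we can compute, for all such $x$, a value $\mu(x)$ and a number $e(x)$ with two properties. If some value has a strict majority, it is $\mu(x)$. If $h$ votes differ from $\mu(x)$, then $h/2\le e(x)\le h$.
\end{lemma}

\begin{proof}
The votes lie in $[-N,N]$. For each prime $q$ among the first $2\lceil\log(2N+1)\rceil$, count the votes in every residue class, using $q^2$ binary cross-correlations. Combine the most frequent residues by the Chinese remainder theorem. Let $\mu(x)$ be the solution in $[-N,N]$ if there is one, and $0$ otherwise. A strict majority is recovered in this way. Let $e(x)$ be the average over $q$ of the number of votes not congruent to $\mu(x)$. A vote different from $\mu(x)$ is counted for at least half of the primes.
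\end{proof}

Let $R=4\lceil\log m\rceil$ and $w=\lfloor m/(4R)\rfloor$. In this subsection the windows have length at most $m+w$. There are $\Ot(n/m)$ of them.

\begin{lemma}\label{lem:half}
Let $k\le m/\log^2m$ and $m'\le\lceil m/2\rceil$. Suppose that there are at most $2k$ mismatches at $(i,\alpha_i)$ for every $i\in I$. For all $i\in I$ we can count the matching positions $j<m'$ with $\Ot(1)$ calls and $\Ot(m)$ further deterministic time.
\end{lemma}

\begin{proof}
By deleting a prefix of $T$ and subtracting a constant from it, we may assume that $0\in I$ and $\alpha_0=0$.

\emph{Constructing a frame.} For $i\in I$, comparison with $P$ shows that $T[y+i]=T[y]+\alpha_i$ for all but $4k$ positions $y<m$. Let $s=i_1+\dots+i_h$, with $h\le R$ and all terms in $I$. Then $s\le m/4$. Applying the previous identity $h$ times gives
\begin{equation}\label{eq:period}
T[x+s]=T[x]+\alpha_{i_1}+\dots+\alpha_{i_h}\quad\text{for all but $4kR$ positions }x<3m/4 .
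\end{equation}
Since $8kR<3m/4$, any two such expressions for $s$ satisfy~\eqref{eq:period} at a common position. Hence the sum of the shifts depends only on $s$, and we call it $\varphi(s)$.

Let $S_0=\{0\}$ and $S_{h+1}=S_h+I$. These sets, and $\varphi$ on them, are computed by cross-correlations as in Section~\ref{sec:relabel}. As $(5/4)^R>m$, some $h<R$ has $|S_{h+1}|\le\frac54|S_h|$. Put $S=S_h$ and $S'=S_{h+1}$. Then $(S,\varphi)$ is a $\frac54$-frame, with $\psi=\varphi$.

\emph{Voting.} For pattern positions $j<m'$ and text positions $x<m'+w\le3m/4$, define the multisets
\[
V(j)=\{T[j+s]-\varphi(s):s\in S'\},\qquad V'(x)=\{T[x+s]-\varphi(s):s\in S\}.
\]
Let $P^*(j)$ and $T^*(x)$ be the values that Lemma~\ref{lem:vote} returns for them. Call $j$ \emph{regular} if $P^*(j)=P[j]$ and its estimate $e$ is at most $|S'|/20$. Call $x$ \emph{regular} if $T^*(x)=T[x]$ and its estimate is at most $|S|/20$.

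At a regular position, at most a tenth of the votes differ from the character there. At an irregular position, more than a twentieth do. By~\eqref{eq:period} and the occurrence at alignment $0$, each offset $s$ casts at most $4kR+2k$ such votes in either string. So only $O(kR)$ positions are irregular.

\emph{Counting.} For $i\in I$, subtracting $\alpha_i$ from every vote in $V'(i+j)$ gives a sub-multiset of $V(j)$, because $\varphi(s+i)=\varphi(s)+\alpha_i$. There are three cases.
\begin{enumerate}
\item Position $j$ is regular. At most $|S'|/10\le|S|/8$ votes in $V'(i+j)$ differ from $P[j]+\alpha_i$, so $T^*(i+j)=P[j]+\alpha_i$. Thus $j$ matches if and only if $T[i+j]=T^*(i+j)$.
\item Position $j$ is irregular and $i+j$ is regular. At least $0.9|S|\ge0.72|S'|$ votes in $V(j)$ equal $T[i+j]-\alpha_i$, so this value is $P^*(j)$. Thus $j$ matches if and only if $P[j]=P^*(j)$.
\item Both positions are irregular.
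\end{enumerate}
Each of the first two cases is counted for all $i$ by one binary cross-correlation. The third is counted by Lemma~\ref{lem:relabel} with $\kappa=O(R)$.
\end{proof}

The steps are collected in Algorithm~\ref{alg:small}.

\begin{algorithm}[ht]
\caption{Solution to \skM{} for small $k$, in one window.}\label{alg:small}
\begin{enumerate}
\item Apply Lemma~\ref{lem:vote} to the votes $T[i+j]-P[j]$. Let $I=\{i:e(i)\le k\}$ and $\alpha_i=\mu(i)$.
\item Use Lemma~\ref{lem:half} to count the matches in the first half of $P$ for all $i\in I$.
\item Reverse both strings and do the same for the other half.
\item For $i\in I$, output the smaller of $k+1$ and the number of mismatches. Output $k+1$ elsewhere.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:small}
For $2\le k\le m/\log^2m$, \skM{} can be solved deterministically with $\Ot(n/m)$ calls and $\Ot(n)$ further time.
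\end{theorem}

\begin{proof}
Every $i\in I$ has at most $2k$ mismatches under $\alpha_i$, so Lemma~\ref{lem:half} applies. If $\dH(i)\le k$, the optimal shift has a strict majority. It is then $\alpha_i$, and $i\in I$. If $\dH(i)>k$, no shift has at most $k$ mismatches, and the output is $k+1$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $0\le k<m$, \skM{} can be solved in $\Ot(n+nk/\sqrt{m-k})$ time, with all outputs correct with high probability. The bound holds deterministically for $k\le m/\log^2m$. For larger $k$ it holds deterministically with an additional factor $n^{o(1)}$.
\end{theorem}

\begin{proof}
For $k\le m/\log^2m$, use Theorem~\ref{thm:small} and answer each call deterministically in $\Ot(m+k\sqrt m)$ time~\cite{GU18}. Otherwise $m=\Ot(k)$, and Theorem~\ref{thm:large} gives the bound.
\end{proof}

\subsection{A randomised reduction for $k$ close to $m$}\label{sec:medium}

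For larger $k$ a single frame need not exist. We will instead divide the candidate pairs $(i,\alpha)$ into a few sets that each have one. We use two standard results about a finite set $D\subseteq\Z^2$, whose points can be encoded as integers.

First, suppose that $x-y=x'-y'$ has at least $|D|^3/\lambda$ solutions in $D$. Then a randomised algorithm finds $H\subseteq D$ with $|H|\ge|D|/\lambda^{O(1)}$ and $|H+H|\le\lambda^{O(1)}|H|$ in $\Ot(\lambda^{O(1)}|D|)$ time. This is the algorithmic Balog--Szemer\'edi--Gowers theorem~\cite{CL15,ABF23,JX23}. Second, $|H+H|\le\lambda|H|$ implies $|3H-2H|\le\lambda^5|H|$, by the Pl\"unnecke--Ruzsa inequality~\cite{TV06}.

Fix a window of length at most $2m$ and an integer constant $J$, and let $K=m/t$. We call a quantity \emph{moderate} if it is at most $(K\log N)^{O_J(1)}m^{O(1/J)}$, where the constant in the last exponent is absolute.

\begin{lemma}\label{lem:frames}
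Let $C$ be a non-empty set of pairs $(i,\alpha)$, each with at least $t/2$ matches. For some moderate $\lambda$, we can find in $O(\lambda m)$ time, with high probability, a subset $\{(i,\alpha_i):i\in I\}$ of $C$ of size at least $|C|/\lambda$, together with a $\lambda$-frame for it.
\end{lemma}

\begin{proof}
Let $E\subseteq\Z^2$ consist of all points $(j,P[j])$ and $(x,T[x])$, so that $|E|\le3m$. Define
\[
\Sym(\beta)=\{z\in\Z^2:|E\cap(E+z)|\ge\beta|E|\}.
\]
Counting pairs of points of $E$ shows that $|\Sym(\beta)|\le3m/\beta$. It also shows that each vertical line contains at most $2/\beta$ points of $\Sym(\beta)$, since it contains at most two of $E$. First coordinates of points of $\Sym(\beta)$ lie in $(-2m,2m)$. Put $D_0=C$ and $\beta_0=1/(6K)$, so that $D_0\subseteq\Sym(\beta_0)$.

\emph{A chain of difference sets.} Suppose $D_h\subseteq\Sym(\beta)$, where $\beta=\beta_h$. Let $\pi_h$ be the distribution of $x-y$ for independent uniform $x,y\in D_h$. By the Cauchy--Schwarz inequality, the mean of $|E\cap(E+x)\cap(E+y)|$ is at least $\beta^2|E|$. Hence $\Sym(\beta^2/2)$ has $\pi_h$-mass at least $\beta^2/2$. It has at most $6m/\beta^2$ points, so those of probability at least $\beta^4/(24m)$ have total mass at least $\beta^2/4$.

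Draw $\Ot(m/\beta^4)$ samples from $\pi_h$ and retain the points of empirical probability at least $\beta^4/(48m)$. By Chernoff bounds, with high probability we retain all the points just described and know every retained probability within a factor of two. By sampling $\Ot(\beta^{-2})$ points of $E$ for each, we discard those outside $\Sym(\beta^2/4)$ and keep those inside $\Sym(\beta^2/2)$. Group the survivors by their estimates, rounded to powers of two. Let $D_{h+1}$ be the group of largest estimated mass, and let $\beta_{h+1}=\beta^2/4$. Then
\[
D_{h+1}\subseteq\Sym(\beta_{h+1}),\qquad \pi_h(D_{h+1})=\Omega\big(\beta^2/\log(m/\beta)\big),
\]
and $\pi_h$ varies on $D_{h+1}$ by a factor of at most $8$. We construct $D_1,\dots,D_J$ in this way.

\emph{A set with small doubling.} Since $|D_J|\le3m/\beta_J$, some $g<J$ has $|D_{g+1}|/|D_g|\le(3m/\beta_J)^{1/J}$, which is moderate. By Cauchy--Schwarz, $x-y=x'-y'$ has at least $\pi_g(D_{g+1})^2|D_g|^4/|D_{g+1}|$ solutions in $D_g$. The Balog--Szemer\'edi--Gowers theorem thus gives $H\subseteq D_g$ for which $|D_g|/|H|$ and $|H+H|/|H|$ are moderate.

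We now move back along the chain. If a translate $H'$ of $H$ contains a fraction $f$ of $D_{h+1}$, then $\pi_h(H')\ge f'$, where $f'=f\pi_h(D_{h+1})/8$. So for uniform $y\in D_h$, the translate $y+H'$ contains a fraction $f'/2$ of $D_h$ with probability at least $f'/2$. We find such a $y$ by repeated trials, each taking $\Ot(|D_h|)$ time. Each step loses only a factor $(K\log N)^{O_J(1)}$. We end with a set $C_1\subseteq C$ that lies in a translate of $H$ and for which $|C|/|C_1|$ is moderate.

\emph{Extracting a frame.} Let $V=\{v:(0,v)\in2H-2H\}$. The set $H$ has at least $\beta_g|H|/2$ distinct first coordinates. Adding $\{0\}\times V$ to one point for each of them gives
\[
|V|\,\beta_g|H|/2\le|3H-2H|.
\]
So $|V|$ is moderate. Each non-zero $v\in V$ has $O(\log N)$ prime divisors. With probability at least $1/2$, a random prime $q$ of suitable moderate size therefore divides none of them.

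Classify points by their second coordinate modulo $q$. Let $H_0$ and $C_0$ be the largest classes of $H$ and $C_1$. If two points of $H_0+C_0$ have the same first coordinate, their difference is $(0,v)$ with $v\in V$ and $q\mid v$, so they are equal. Thus $H_0+C_0$ is the graph of a function, and hence so are $H_0$ and $C_0$. Write $H_0=\{(s,\varphi(s)):s\in S\}$ and $C_0=\{(i,\alpha_i):i\in I\}$. Then $\varphi(s)+\alpha_i$ depends only on $s+i$. Moreover, $|S+I|\le|H+H|$ and $|S|\ge|H|/q$, so this is a frame with moderate parameter.

The result can be tested. We repeat the construction $O(\log N)$ times, abandoning any attempt that exceeds its time bound.
\end{proof}

\begin{theorem}\label{thm:equiv}
For every $\epsilon>0$ there is a $\gamma>0$ such that, for $2\le k\le m-m^{1-\gamma}$, \skM{} can be solved with high probability using $\Ot(m^\epsilon n/m)$ calls and $\Ot(nm^\epsilon)$ further time.
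\end{theorem}

\begin{proof}
By Theorem~\ref{thm:small} we may assume that $k>m/\log^2m$. In each window, sample the pattern positions with probability $\min(1,\Theta(\log N/t))$ and tally the shifts that they require at each alignment. This takes $\Ot(Km)$ time. By Chernoff bounds, it yields a set $C$ containing every pair $(i,\alpha)$ with at least $t$ matches and none with fewer than $t/2$.

Apply Lemma~\ref{lem:frames} to $C$. Count the matches of the resulting pairs by Lemma~\ref{lem:relabel}, taking all positions for $X$ and $Y$, so that $\kappa=O(\log^2m)$. Remove these pairs from $C$ and repeat. After a moderate number of rounds all the counts are known, and they determine the output. The number of calls per window is moderate, and the remaining time is $m$ times a moderate factor. As $K\le m^\gamma$, it suffices to choose $J$ large and then $\gamma$ small.
\end{proof}

For every $\eta>0$ there is a $\delta_0>0$ such that a call with $k\ge m^{1/2+\eta}$ takes $O(km^{1/2-\delta_0})$ time~\cite[Section~5.2]{FJPU26}. Taking $\epsilon=\min(\eta,\delta_0)/2$ in Theorem~\ref{thm:equiv} gives the following.

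\begin{corollary}\label{cor:fmm}
For every $\eta>0$ there is a $\delta>0$ such that \skM{} can be solved with high probability in $\Ot(nk/m^{1/2+\delta})$ time whenever $m^{1/2+\eta}\le k\le m-m^{1-\delta}$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

Up to subpolynomial factors and conditional on the clique hypothesis, the combinatorial complexity of \skM{} is $n+nk/\sqrt{m-k}$. For unrestricted algorithms the problem is equivalent to ordinary $k$-mismatch when $m-k\ge m^{1-o(1)}$. Under OV this equivalence fails once $m-k$ is polynomially smaller than $\sqrt m$, since ordinary matching never needs more than $\Ot(n\sqrt m)$ time.

The main remaining question concerns $t=m^\tau$ with $0<\tau<1$. There our lower bound for unrestricted algorithms is $nm/t$ and our upper bound is $nm/\sqrt t$, improved only for $\tau$ close to $1$. We have not closed this gap. It is also open whether the factor $n^{o(1)}$ can be removed from the deterministic bound for large $k$. Finally, our upper bounds do not address wildcards or transformations that scale the pattern.

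\end{document}
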